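\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Gt}{\mathrm{G}_2}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hk}{\mathbin{\lrcorner}}

\begin{document}

\title{Nonnegative scalar curvature near closed $\Gt$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for an isometric class of $\Gt$-structures to contain a torsion-free one. There is a universal constant $\eps_0>0$ such that, if a $\Gt$-structure on a compact manifold has nonnegative scalar curvature and lies within $\eps_0$ of some closed $3$-form in the $C^0$ norm, then its metric has holonomy contained in $\Gt$. Nothing is assumed about the torsion, the rest of the curvature, the volume, the diameter or the topology. In particular, every closed $\Gt$-structure lies at a definite bi-Lipschitz distance from all metrics of positive scalar curvature. We deduce this from a universal upper bound for the first Dirac eigenvalue, which holds also for $\Spin(7)$- and $\SU(m)$-structures. The proof uses the linear heat flow obtained from the isometric flow by dropping the constraint on the length of the spinor.
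\end{abstract}

\tableofcontents

\section{Introduction}

There is no known analogue of the Calabi--Yau theorem for holonomy $\Gt$. Compact examples come from the perturbation theorem of Joyce~\cite{joyce}, which needs a closed $\Gt$-structure whose torsion is very small compared with its curvature and injectivity radius. One would like criteria that ask for much less. Dwivedi--Gianniotis--Karigiannis~\cite{dgk} suggested splitting the problem into two steps: first improve the metric, and then look for the best $\Gt$-structure inducing it. For the second step they studied the isometric flow, as did Grigorian~\cite{grig2} and Loubeau--S\'a Earp~\cite{lse}. They proved in~\cite[\S5.3]{dgk} that an isometric class contains a torsion-free structure if it contains structures of arbitrarily small entropy.

Here we ask how little the first step has to achieve. Bryant~\cite{bryant} showed that the scalar curvature of a closed $\Gt$-structure is a negative multiple of the squared norm of its torsion (see also Cleyton--Ivanov~\cite{ci}). So the equation $d\varphi=0$ and the inequality $\Scal\geq0$ together force holonomy in $\Gt$. We prove that \emph{the equation can be replaced by an open condition, of universal size, that involves no derivative of $\varphi$}. Namely, on every compact $7$-manifold,
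\begin{equation}\label{intro1}
\|\varphi-\sigma\|_\infty\leq\eps_0,\quad d\sigma=0,\quad \Scal(g_\varphi)\geq0
\qquad\Longrightarrow\qquad \mathrm{Hol}(g_\varphi)\subseteq\Gt .
\end{equation}
The torsion of $\varphi$ may be arbitrarily large, and we do not assume that the manifold carries any torsion-free structure. More generally, if $\sigma$ is any $3$-form with $\|\varphi-\sigma\|_\infty\leq\eps_0$ and $\Scal\geq-\kappa$, then the Dirac operator has an eigenvalue $\lambda$ with
\begin{equation}\label{intro2}
|\lambda|\leq C\big(\|d\sigma\|_\infty+\|\varphi-\sigma\|_\infty\sqrt\kappa\,\big).
\end{equation}
Hence $\min\Scal\leq C\|d\sigma\|_\infty^2$. The constant $C$ is again universal.

The closest earlier results concern one fixed structure. Gromov~\cite{gromov} proved that lower scalar curvature bounds pass to $C^0$ limits, and Bamler~\cite{bamler} gave another proof. So a given closed $\Gt$-structure with nonzero torsion has a $C^0$ neighbourhood containing no metric with $\Scal\geq0$. Dai--Wang--Wei~\cite{dww} proved that a given simply connected compact manifold with a parallel spinor has no small deformation of positive scalar curvature. In both cases the neighbourhood depends on the structure, and nothing controls its size in a degenerating family. The implication~\eqref{intro1} is nearer in spirit to the obstruction of Taubes~\cite{taubes} to positive scalar curvature on symplectic $4$-manifolds with $b^+>1$. However, it has no topological explanation, since every compact simply connected spin $7$-manifold admits positive scalar curvature~\cite{gl}. The exactly closed $\Gt$-structures inducing a fixed metric were recently studied by Pindiprolu~\cite{pin}.

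The main difficulty is that a scalar curvature bound gives no volume doubling, no Sobolev inequality and no Gaussian heat kernel bound, so we cannot work on balls. The paper is organized as follows.

In \S\ref{sec:prelim} we review the spinorial description of the structures. We show that being $C^0$-close to a closed form implies an approximate weak Dirac equation (Proposition~\ref{weak}).

In \S\ref{sec:heat} we introduce a norm defined by test functions, which replaces averages over balls. We then construct weights which replace heat kernel bounds (Proposition~\ref{weights}). The construction needs only a lower bound on the scalar curvature.

In \S\ref{sec:osc} we evolve the spinor by the heat flow of the squared Dirac operator and define a scale-invariant measure $\delta$ of its oscillation. We prove a higher integrability estimate (Proposition~\ref{JN}) and use it to show that smallness of $\delta$ improves itself (Proposition~\ref{improve}).

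In \S\ref{sec:main} we deduce~\eqref{intro2} (Theorem~\ref{eigen}), then~\eqref{intro1} (Theorem~\ref{rigid}), and finally the consequences for closed $\Gt$-structures (Corollary~\ref{metric}).

\textbf{Note.} Several ideas are borrowed. Propagating small oscillation from small to large scales goes back to John~\cite{john}, who treated closed $1$-forms that are uniformly close to an orthonormal coframe of $\mathbb R^n$. Proposition~\ref{JN} is modelled on the John--Nirenberg inequality~\cite{jn} and the Carleson measure description of BMO~\cite{fs}. Proposition~\ref{weights} rests on the refined Kato inequality for spinors, for which see~\cite{cgh}. We prove the versions that we use.

\textbf{Notation and Conventions.} The manifold $M^n$ is compact, connected and without boundary. All structures are smooth. Integrals with no measure indicated, and the norms $\|\cdot\|_p$, refer to the Riemannian measure on $M$, whose total mass is $V$. Repeated indices are summed in a local orthonormal frame, and $\Delta=\nabla_p\nabla_p$. The letter $C$ stands for constants that depend \emph{only on $n$}. We fix $\kappa\geq0$ with $\Scal\geq-\kappa$.

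Spinors carry a real inner product for which Clifford multiplication by vectors is skew. The Dirac operator $D=e_p\cdot\nabla_p$ is self-adjoint, and
\[
D(f\zeta)=fD\zeta+\nabla f\cdot\zeta,\qquad |D\zeta|^2\leq n|\nabla\zeta|^2,\qquad D^2=-\Delta+\tfrac14\Scal .
\]
(See~\cite{lm}.) We use two consequences of the last formula. For a spinor $\zeta$ and a function $\rho\geq0$,
\begin{equation}\label{lich}
\int\la\nabla\zeta,\nabla(\rho\zeta)\ra\leq\int\la D\zeta,D(\rho\zeta)\ra+\kappa\int\rho|\zeta|^2 .
\end{equation}
If $\partial_s\Psi=-D^2\Psi$, then
\begin{equation}\label{sub}
(\partial_s-\Delta)|\Psi|^2\leq-2|\nabla\Psi|^2+2\kappa|\Psi|^2 .
\end{equation}

\section{Preliminary Results on Spinors and Closed Forms}\label{sec:prelim}

In this section we translate the hypothesis on forms into an inequality for spinors. This is the only place where the particular structure group matters in the estimates.

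\subsection{Review of structures defined by a spinor}

We consider $G$-structures of three types, with the following defining forms $\Phi$:
\[
\begin{array}{lll}
G=\Gt, & n=7, & \Phi=\varphi \text{ (the $3$-form alone)};\\
G=\Spin(7), & n=8, & \Phi=\text{the Cayley $4$-form};\\
G=\SU(m), & n=2m\geq4, & \Phi=(\omega,\operatorname{Re}\Omega,\operatorname{Im}\Omega).
\end{array}
\]
In the last case, operations on $\Phi$ are understood componentwise. Let $\Sigma$ be the real spin module in the first two cases and the complex one in the third. Then $G$ is the stabilizer in $\Spin(n)$ of a unit spinor, whose orbit we denote by $\cO\subset\Sigma$. For $\Gt$ the orbit is the unit sphere of $\Sigma$, and for $\Spin(7)$ it is the unit sphere of $\Sigma^+$. The defining forms are fixed by $G$, so they extend to a smooth equivariant map $\eta\mapsto\Phi(\eta)$ on $\cO$. We write $\Phi'_\eta$ for its differential.

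A $G$-structure on $M$ determines a metric, a spin structure and a spinor field $\eta_0$ with values in $\cO$, and its defining forms are $\Phi(\eta_0)$. It is torsion-free if and only if $\nabla\eta_0=0$. See~\cite{lm,joyce,acfh} for these facts. Equivariant maps induce bundle maps for which the Levi-Civita connection obeys the chain rule. For example,
\begin{equation}\label{chain}
d\Phi(\eta)=e_p\wedge\Phi'_\eta(\nabla_p\eta).
\end{equation}

\begin{lemma}\label{algebra}
There are linear maps $L_\eta$ from $\Sigma$ to forms, depending smoothly and equivariantly on $\eta\in\cO$, such that
\begin{equation}\label{symbol}
\la e\wedge\Phi'_\eta(\tau),L_\eta\zeta\ra=\la e\cdot\tau,\zeta\ra
\qquad\text{for all } e\in\mathbb R^n,\ \tau\in T_\eta\cO,\ \zeta\in\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
The space $\mathbb R^n\otimes T_\eta\cO$ is the space of intrinsic torsions. Define linear maps on it by $A_\eta(e\otimes\tau)=e\wedge\Phi'_\eta(\tau)$ and $c_\eta(e\otimes\tau)=e\cdot\tau$. We claim that $\ker A_\eta\subseteq\ker c_\eta$.

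For $\Gt$, write an element as $T_{pq}\,e_p\otimes e_q\cdot\eta$. The kernel of $A_\eta$ consists of the tensors $T\in\Lambda^2_{14}=\mathfrak g_2$, by~\cite{fg,bryant}. For these, $T_{pq}\,e_p\cdot e_q\cdot\eta=0$, because $\mathfrak g_2$ annihilates $\eta$. For $\Spin(7)$ the map $A_\eta$ is injective~\cite{fer}. It is also injective for $\SU(m)$. Indeed, if $d\Omega=0$ at a point, then the Nijenhuis tensor vanishes there. Together with $d\omega=0$ this gives $\nabla\omega=0$ at that point. Then $\nabla\Omega=ia\otimes\Omega$ for a real covector $a$, and $a\wedge\Omega=0$ forces $a=0$.

By the claim, $c_\eta=c_\eta A_\eta^+A_\eta$, where $A_\eta^+$ is the Moore--Penrose inverse. Let $L_\eta$ be the adjoint of $c_\eta A_\eta^+$. This family is equivariant, and hence smooth on the orbit.
\end{proof}

\begin{rmk}\label{relation}
For a $\Gt$-structure, $|T|^2=4|\nabla\eta|^2$. So the energy of~\cite{dgk} is $E=2\int|D\eta|^2-\frac12\int\Scal$ (compare~\cite{grig1}). Up to a constant, the isometric flow is therefore the negative gradient flow of $\int|D\eta|^2$ among unit spinors. We will use the negative gradient flow of the same functional among all spinors.
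\end{rmk}

\subsection{A weak Dirac equation}

For the rest of the paper, we fix a $G$-structure with spinor $\eta_0$, and forms $\sigma$ of the same degrees as $\Phi$. We set
\[
\eps=\|\sigma-\Phi(\eta_0)\|_\infty,\qquad h=\|d\sigma\|_\infty .
\]
If $\eps=h=0$, then $D\eta_0=0$ by~\eqref{chain} and~\eqref{symbol}. The next result is a stable form of this fact. No derivative of $\eta_0$ appears on its right hand side, and the coefficient of $|\nabla\zeta|$ is \emph{quadratic} in $\theta$.

\begin{prop}\label{weak}
Let $\xi$ and $\zeta$ be arbitrary smooth spinor fields, and put $\theta=\xi-\eta_0$. Then
\begin{equation}\label{weakeq}
\Big|\int\la D\eta_0,\zeta\ra\Big|\leq C\int\Big((\eps+|\theta|^2)|\nabla\zeta|+(\eps+|\theta|)|\nabla\xi||\zeta|+h|\zeta|\Big).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\xi$ takes values in $\cO$ near the support of $\zeta$, so that $|\theta|\leq2$ there. In this case $\xi$ need only be defined near that support. Let $\beta=L_\xi\zeta$, extended by zero. Then
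\[
\nabla_p\beta=L_\xi\nabla_p\zeta+O(|\nabla\xi||\zeta|).
\]
Let $\tau$ be the orthogonal projection of $\eta_0-\xi$ to $T_\xi\cO$. Since $\cO$ is a compact submanifold,
\[
\eta_0-\xi=\tau+O(|\theta|^2),\qquad \Phi(\eta_0)=\Phi(\xi)+\Phi'_\xi(\tau)+O(|\theta|^2).
\]
By~\eqref{chain} and~\eqref{symbol},
\[
\int\la\Phi(\xi),d^*\beta\ra=\int\la d\Phi(\xi),\beta\ra=\int\la D\xi,\zeta\ra=\int\la\xi,D\zeta\ra .
\]
Using $d^*=-e_p\hk\nabla_p$ and~\eqref{symbol} again, we have pointwise
\[
\la\Phi'_\xi(\tau),d^*\beta\ra=-\la e_p\wedge\Phi'_\xi(\tau),\nabla_p\beta\ra=\la\tau,D\zeta\ra+O(|\theta||\nabla\xi||\zeta|).
\]
Adding these gives
\[
\int\la\Phi(\eta_0),d^*\beta\ra=\int\la\eta_0,D\zeta\ra+\int O\big(|\theta|^2|\nabla\zeta|+|\theta||\nabla\xi||\zeta|\big).
\]
The left hand side equals $\int\la d\sigma,\beta\ra+\int O(\eps|\nabla\beta|)$. This proves~\eqref{weakeq} in the special case.

For general $\xi$, choose $r=r(n)>0$ such that the nearest point projection $\pi$ onto $\cO$ is smooth on the $3r$-neighbourhood of $\cO$ in $\Sigma$. Choose a smooth invariant cutoff $\chi$ on $\Sigma$, equal to $1$ on the $r$-neighbourhood and supported in the $2r$-neighbourhood. Write $\zeta=\zeta_1+\zeta_2$ with $\zeta_1=\chi(\xi)\zeta$. Then $|\nabla\zeta_i|\leq|\nabla\zeta|+C|\nabla\xi||\zeta|$.

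On the support of $\zeta_1$ we have $|\nabla\pi(\xi)|\leq C|\nabla\xi|$ and $|\pi(\xi)-\eta_0|\leq\min\{2,2|\theta|\}$. So the special case, applied to $\pi(\xi)$ and $\zeta_1$, bounds $|\int\la D\eta_0,\zeta_1\ra|$ by the right hand side of~\eqref{weakeq}. On the support of $\zeta_2$ we have $|\theta|\geq r$. So the trivial estimate $|\int\la\eta_0,D\zeta_2\ra|\leq C\int|\nabla\zeta_2|$ gives the same bound for $\zeta_2$.
\end{proof}

\section{Heat Flow Estimates under a Scalar Curvature Bound}\label{sec:heat}

The results of this section hold on any compact spin manifold with $\Scal\geq-\kappa$. We write $H_t=e^{-tD^2}$.

\subsection{Derivative estimates}

\begin{lemma}\label{semigroup}
Let $\kappa t\leq1$, let $p\in\{1,\infty\}$ and let $j\geq1$. Then, with $C$ independent of $j$,
\[
\|H_t\mu\|_p\leq e^{\kappa t}\|\mu\|_p,\qquad \|D^jH_t\mu\|_p\leq(Cj/t)^{j/2}\|\mu\|_p .
\]
\end{lemma}

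\begin{proof}
Both $\Psi=H_s\mu$ and $D\Psi$ satisfy~\eqref{sub}. Since $|D\Psi|^2\leq n|\nabla\Psi|^2$, the function
\[
e^{-2\kappa s}\big(|\Psi|^2+\tfrac{2s}{n}|D\Psi|^2\big)
\]
is a subsolution of the heat equation. For $p=\infty$, the maximum principle gives the first estimate and the case $j=1$ of the second. The case $p=1$ follows by duality. For general $j$, write $D^jH_t=(DH_{t/j})^j$.
\end{proof}

\subsection{A scale-dependent norm}

\begin{defn}
For $t>0$, $f\in W^{1,2}(M)$ and a continuous function $F\geq0$, set
\[
N_t(f)=\int\big(f^2+t|\nabla f|^2\big),\qquad [F]_t=\sup_{f\neq0}\frac{\int Ff^2}{N_t(f)} .
\]
\end{defn}

The number $[F]_t$ plays the role of the largest average of $F$ at the scale $\sqrt t$. It suffices to take the supremum over smooth $f$. The quantity $[F]_t$ is monotone and subadditive in $F$, and
\begin{equation}\label{norm}
\frac1V\int F\leq[F]_t\leq\|F\|_\infty,\qquad [F]_t\leq[F^2]_t^{1/2},\qquad [F]_t\leq[F]_s\leq\frac ts[F]_t\quad\text{for } s\leq t.
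\end{equation}

\subsection{Weights adapted to the heat flow}

The next result allows us to pass from bounds in the norm $[\,\cdot\,]_t$ to pointwise bounds.

\begin{prop}\label{weights}
Let $\kappa t\leq1$, let $\mu$ be a smooth spinor with $\|\mu\|_1\leq1$, and let $\zeta=H_t\mu$. There is a smooth function $w>0$ such that
\begin{equation}\label{w1}
|\zeta|\leq w,\qquad t\int\frac{|\nabla\zeta|^2}{w}\leq C,
\end{equation}
and such that, for every continuous $F\geq0$,
\begin{equation}\label{w2}
\int Fw\leq C[F]_t,\qquad -t\int F\Delta w\leq C[F]_t .
\end{equation}
\end{prop}

\begin{proof}
For $j\geq0$ put
\[
\mu_j=\frac{t^{j/2}}{j!}D^jH_{t/2}\mu,\qquad \zeta_j=H_{t/2}\mu_j=\frac{t^{j/2}}{j!}D^j\zeta .
\]
By Lemma~\ref{semigroup},
\begin{equation}\label{sum}
\sum_j(1+j^2)\big(\|\mu_j\|_1+\|\zeta_j\|_1\big)\leq C .
\end{equation}
On the fixed manifold $M$, the operator $H_{t/2}$ is bounded from $L^1$ to every $C^k$. Hence $\Xi=(\zeta_j)_{j\geq0}$ is a smooth spinor with values in $\ell^2$. Define
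\[
w=\big(|\Xi|^2+V^{-2}\big)^{1/2},\qquad v=\sum_jj^2|\zeta_j| .
\]
Then $|\zeta|\leq w$, and $\int(v+w)\leq C$ by~\eqref{sum}. From $\sqrt t\,D\zeta_j=(j+1)\zeta_{j+1}$ we get
\begin{equation}\label{DXi}
t|D\Xi|^2=\sum_jj^2|\zeta_j|^2\leq wv,\qquad t|D^2\Xi|\leq v .
\end{equation}

Let $Q=|\nabla\Xi|^2-|\nabla w|^2$. At a given point, choose the frame so that $\nabla w$ is a multiple of $e_1$. Then $|\nabla w|\leq|\nabla_1\Xi|$, so $Q\geq\sum_{p\geq2}|\nabla_p\Xi|^2\geq0$. The definition of $D$ gives $|\nabla_1\Xi|\leq|D\Xi|+\sqrt{(n-1)Q}$. We obtain the refined Kato inequality
\begin{equation}\label{kato}
|\nabla\Xi|^2=Q+|\nabla w|^2\leq(2n-1)Q+2|D\Xi|^2 .
\end{equation}
Next, the Lichnerowicz formula gives
\[
w\Delta w=\la\Xi,\Delta\Xi\ra+Q\geq-w|D^2\Xi|-\kappa w^2+Q .
\]
By~\eqref{DXi}, this implies
\begin{equation}\label{lapw}
-t\Delta w+\frac{tQ}{w}\leq v+w .
\end{equation}
Integrating, we find $t\int Q/w\leq C$. Then~\eqref{DXi} and~\eqref{kato} give $t\int|\nabla\Xi|^2/w\leq C$, which proves~\eqref{w1}. Since $|\nabla w|\leq|\nabla\Xi|$, it also shows that $N_t(\sqrt w)\leq C$. This is the first inequality in~\eqref{w2}.

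In particular, we have shown that $\int F|H_t\mu|\leq C[F]_t\|\mu\|_1$ for every $\mu$. Apply this at time $t/2$ to each $\mu_j$. By~\eqref{norm} and~\eqref{sum}, we get $\int Fv\leq C[F]_t$. The second inequality in~\eqref{w2} now follows from~\eqref{lapw}.
\end{proof}

\section{The Oscillation of the Spinor along the Flow}\label{sec:osc}

We now evolve the spinor of the $G$-structure. Set
\[
\eta_t=H_t\eta_0,\qquad \theta_t=\eta_t-\eta_0,\qquad Z_t=D\eta_t .
\]
The spinor $\eta_t$ need not take values in $\cO$, and we allow it to have zeros.

\begin{defn}
The \emph{oscillation} of $\eta_0$ up to time $T>0$ is
\[
\delta(T)=\sup_{0<t\leq T}\max\big\{[\,|\theta_t|^2]_t,\ t\|Z_t\|_\infty^2\big\}.
\]
\end{defn}

The function $\delta$ is nondecreasing and invariant under parabolic rescaling. By~\eqref{norm} and the smoothness of $\eta_t$ on $M\times[0,\infty)$, it is continuous and tends to $0$ as $T\to0$. This is the only information we use about the size of the derivatives of $\eta_0$.

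\emph{Throughout this section we assume that $\kappa T\leq1$ and $\delta:=\delta(T)\leq1$, and we take $0<t\leq T$.}

For $0\leq s\leq t$ write $B_s=\eta_s-\eta_t$. Then $B_0=-\theta_t$, $B_t=0$, $DB_s=Z_s-Z_t$ and $\partial_sB_s=-DZ_s$. Since $DZ_s=DH_{s/2}Z_{s/2}$, Lemma~\ref{semigroup} gives $|DZ_s|\leq C\sqrt\delta/s$. Thus we have the pointwise bounds
\begin{equation}\label{pointwise}
|\eta_s|\leq e^{\kappa s}\leq C,\qquad |Z_s|\leq\sqrt{\delta/s},\qquad |B_s|\leq C\sqrt\delta\,\log(t/s).
\end{equation}

\subsection{Higher integrability}

We first control the square function $S_t=\int_0^t|Z_s|^2\,ds$.

\begin{lemma}\label{carleson}
We have $[S_t]_t\leq C\delta$. Moreover, every smooth function $f$ satisfies
\begin{equation}\label{carl2}
\int_0^tN_s\big(f|Z_s|\big)\,ds\leq C\delta N_t(f).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\theta_t|^2=2\int_0^t\la B_s,DZ_s\ra\,ds$. Multiplying by $f^2$ and integrating by parts gives
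\[
2\int f^2S_t=\int f^2|\theta_t|^2+2\int_0^t\!\!\int f^2\la Z_t,Z_s\ra\,ds-4\int_0^t\!\!\int f\la\nabla f\cdot B_s,Z_s\ra\,ds .
\]
By the definition of $\delta$ and~\eqref{pointwise}, the three terms on the right are at most $\delta N_t(f)$, $4\delta\int f^2$ and $C\delta\sqrt t\int|f||\nabla f|$, respectively. This proves the first claim.

For the second, note that
\[
N_s(f|Z_s|)\leq\int\big(f^2|Z_s|^2+2\delta|\nabla f|^2+2sf^2|\nabla Z_s|^2\big).
\]
The time integral of the first two terms is at most $C\delta N_t(f)$. For the last term, apply~\eqref{sub} to $Z_s$, integrate by parts and use Young's inequality. This gives
\[
\frac{d}{ds}\Big(s\int f^2|Z_s|^2\Big)+s\int f^2|\nabla Z_s|^2\leq3\int f^2|Z_s|^2+4\delta\int|\nabla f|^2 .
\]
Integrating over $[0,t]$ proves~\eqref{carl2}.
\end{proof}

\begin{prop}[John--Nirenberg type estimate]\label{JN}
We have $[\,|\theta_t|^4]_t\leq C\delta^2$.
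\end{prop}

\begin{proof}
Fix a smooth function $f$, and write $N=N_t(f)$ and $Y=\int f^2|\theta_t|^4$. For each $s\leq t$ we know that $[S_s+|\theta_s|^2]_s\leq C\delta$. Test this bound with $f|Z_s|$ and use~\eqref{carl2}. We get
\begin{equation}\label{product}
\int_0^t\!\!\int f^2|Z_s|^2\big(S_s+|\theta_s|^2\big)\,ds\leq C\delta^2N .
\end{equation}
Since $S_t^2=2\int_0^t|Z_s|^2S_s\,ds$, it follows that
\begin{equation}\label{Ssq}
\int f^2S_t^2\leq C\delta^2N .
\end{equation}

We abbreviate $B=B_s$. From $|\theta_t|^4=4\int_0^t|B|^2\la B,DZ_s\ra\,ds$, an integration by parts gives
\begin{equation}\label{Y1}
Y\leq C\int_0^t\!\!\int\big(f^2|B|^2|\nabla B|+|f||\nabla f||B|^3\big)|Z_s|\,ds .
\end{equation}
To remove $\nabla B$, apply~\eqref{lich} to $B$ with $\rho=f^2|B|^2$. On its left hand side, the derivative of $|B|^2$ contributes $\frac12f^2|\nabla|B|^2|^2\geq0$. Therefore
\[
\int f^2|B|^2|\nabla B|^2\leq C\int\Big(|f||\nabla f||B|^3\big(|\nabla B|+|DB|\big)+f^2|B|^2|\nabla B||DB|+\kappa f^2|B|^4\Big).
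\]
Young's inequality and $\kappa\leq1/t$ turn this into
\[
\int f^2|B|^2|\nabla B|^2\leq C\int\Big(f^2|B|^2|DB|^2+\big(|\nabla f|^2+f^2/t\big)|B|^4\Big).
\]
Here $|DB|^2\leq2|Z_s|^2+2\delta/t$. Applying Young's inequality in~\eqref{Y1} and substituting, we get
\[
Y\leq C\int_0^t\!\!\int f^2|B|^2|Z_s|^2\,ds+C\int_0^t\!\!\int\Big(\frac\delta tf^2|B|^2+\big(|\nabla f|^2+f^2/t\big)|B|^4\Big)ds .
\]
The second term is at most $C\delta^2N$, by the logarithmic bound in~\eqref{pointwise}. In the first term we use $|B|^2\leq2|\theta_s|^2+2|\theta_t|^2$, followed by~\eqref{product} and~\eqref{Ssq}. The result is
\[
Y\leq C\delta^2N+C\int f^2S_t|\theta_t|^2\leq C\delta^2N+C\delta\sqrt{NY}.
\]
Hence $Y\leq C\delta^2N$.
\end{proof}

\subsection{Improvement of the oscillation}

So far in this section we have not used the forms $\sigma$. They now enter through two applications of Proposition~\ref{weak}.

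\begin{prop}\label{improve}
There is a constant $C_1=C_1(n)\geq1$ such that, if $\kappa T\leq1$ and $\delta=\delta(T)\leq1$, then
\begin{equation}\label{improveeq}
\sqrt\delta\leq C_1\big(\eps+h\sqrt T\big)+C_1\big(\kappa T+\sqrt\delta\big)^{1/2}\sqrt\delta .
\end{equation}
\end{prop}

\begin{proof}
Put
\[
\gamma=(\kappa T+\sqrt\delta)^{1/2},\qquad R=\eps+h\sqrt T+\gamma\sqrt\delta,\qquad b=\sup_{0<t\leq T}\sqrt t\,\|Z_t\|_\infty .
\]
Note that $\gamma\leq\sqrt2$, that $\delta\leq R$, and that $b\leq\sqrt\delta$. We must show that $\sqrt\delta\leq CR$.

\emph{Step 1: $b\leq CR$.} Let $\mu$ be a smooth spinor with $\|\mu\|_1\leq1$, and let $\zeta=H_t\mu$ and $w$ be as in Proposition~\ref{weights}. Then $\int\la Z_t,\mu\ra=\int\la D\eta_0,\zeta\ra$.

We first find a time $s$ at which $\nabla\eta_s$ is small with respect to $w$. For $0\leq s\leq t$, set $U_s=e^{2\kappa t}-|\eta_s|^2$. Since $|\eta_0|=1$, we have $0\leq U_s\leq C\kappa t+2|\theta_s|$. So $[U_s]_t\leq C\gamma^2$ by~\eqref{norm}. Inequality~\eqref{sub} gives $2|\nabla\eta_s|^2\leq(\partial_s-\Delta)U_s+C\kappa$. Multiply by $w$, integrate, and use~\eqref{w2}:
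\[
2\int_0^t\!\!\int w|\nabla\eta_s|^2\,ds\leq\int wU_t-\int_0^t\!\!\int U_s\Delta w\,ds+C\kappa t\leq C\gamma^2 .
\]
Hence there is $s\in(0,t)$ with $t\int w|\nabla\eta_s|^2\leq C\gamma^2$. For this $s$, the bounds~\eqref{w2} and~\eqref{norm} and Proposition~\ref{JN} give
\[
\int w|\theta_s|^2\leq C\delta,\qquad\int w|\theta_s|^4\leq C\delta^2 .
\]
Now apply Proposition~\ref{weak} with $\xi=\eta_s$. By~\eqref{w1} and Cauchy--Schwarz,
\begin{align*}
\sqrt t\,\Big|\int\la Z_t,\mu\ra\Big|
&\leq C\Big(\int w(\eps+|\theta_s|^2)^2\Big)^{1/2}\Big(t\int\frac{|\nabla\zeta|^2}{w}\Big)^{1/2}\\
&\qquad+C\Big(\int w(\eps+|\theta_s|)^2\Big)^{1/2}\Big(t\int w|\nabla\eta_s|^2\Big)^{1/2}+Ch\sqrt t\\
&\leq C(\eps+\delta)+C(\eps+\sqrt\delta)\gamma+Ch\sqrt t\ \leq\ CR .
\end{align*}
Taking the supremum over $\mu$ and $t$ completes this step.

\emph{Step 2: $[\,|\theta_t|^2]_t\leq C\sqrt\delta\,R$.} Fix a smooth function $f$ with $N_t(f)=1$. Let $W=\int_0^tZ_s\,ds$, so that $DW=-\theta_t$ and $|W|\leq2b\sqrt t$. Integration by parts gives
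\begin{equation}\label{step2}
\int f^2|\theta_t|^2=\int\la D\eta_0,f^2W\ra-\int f^2\la Z_t,W\ra+2\int f\la\theta_t,\nabla f\cdot W\ra .
\end{equation}
The last two terms are bounded by $2b^2+4b\sqrt\delta\leq6b\sqrt\delta$.

For the first term we use Proposition~\ref{weak} with $\xi=\eta_t$ and $\zeta=f^2W$. Applying~\eqref{lich} with $\rho=1$ to $fW$ and to $f\eta_t$, and using~\eqref{pointwise}, we find
\begin{align*}
\|\nabla(fW)\|_2&\leq\|f\theta_t\|_2+\|W\|_\infty\big(\|\nabla f\|_2+\sqrt\kappa\,\|f\|_2\big)\leq C\sqrt\delta,\\
\|f\nabla\eta_t\|_2&\leq\|fZ_t\|_2+\|\eta_t\|_\infty\big(2\|\nabla f\|_2+\sqrt\kappa\,\|f\|_2\big)\leq C/\sqrt t .
\end{align*}
Also $|\nabla\zeta|\leq|f|\big(|\nabla(fW)|+|\nabla f||W|\big)$, and the expression in brackets has $L^2$ norm at most $C\sqrt\delta$. By Proposition~\ref{JN}, $\|f|\theta_t|^2\|_2\leq C\delta$. Thus~\eqref{weakeq} yields
\[
\Big|\int\la D\eta_0,f^2W\ra\Big|\leq C(\eps+\delta)\sqrt\delta+C(\eps+\sqrt\delta)b+Chb\sqrt t\leq C\sqrt\delta\,(R+b).
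\]
This step now follows from~\eqref{step2} and Step 1.

Step 1 also gives $b^2\leq C\sqrt\delta\,R$. Together, the two steps show that $\delta\leq C\sqrt\delta\,R$, which proves~\eqref{improveeq}.
\end{proof}

\begin{corr}\label{alltime}
There is $\eps_0=\eps_0(n)>0$ such that, if $\eps\leq\eps_0$ and $(\kappa+h^2)T\leq\eps_0^2$, then
\[
\sqrt{\delta(T)}\leq2C_1\big(\eps+h\sqrt T\big)\leq\tfrac12 .
\]
\end{corr}

\begin{proof}
Here we no longer assume that $\delta(T)\leq1$. Let $c=1/(8C_1^2)$ and $\eps_0=c/(8C_1)$. Suppose that $T'\leq T$ and $\sqrt{\delta(T')}\leq c$. Since $\kappa T'\leq c$, the last term of~\eqref{improveeq} at time $T'$ is at most $\frac12\sqrt{\delta(T')}$. Hence
\[
\sqrt{\delta(T')}\leq2C_1\big(\eps+h\sqrt{T'}\big)\leq4C_1\eps_0=c/2 .
\]
So on $(0,T]$ the continuous function $\sqrt{\delta}$ takes no value in $(c/2,c]$. It tends to $0$ at $0$, so it never exceeds $c/2$. The displayed estimate therefore holds for $T'=T$.
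\end{proof}

\section{The Eigenvalue Estimate, Rigidity, and Consequences}\label{sec:main}

We can now prove the main results. In this section $\eps_0$ is the constant of Corollary~\ref{alltime}.

\subsection{The first Dirac eigenvalue}

\begin{thm}\label{eigen}
Let $M^n$ be a compact manifold with a $\Gt$-, $\Spin(7)$- or $\SU(m)$-structure, with defining forms $\Phi$ and with $\Scal\geq-\kappa$, where $\kappa\geq0$. Let $\sigma$ be smooth forms with $\|\sigma-\Phi\|_\infty\leq\eps_0$. Then the Dirac operator has an eigenvalue $\lambda$ with
\[
|\lambda|\leq C\big(\|d\sigma\|_\infty+\|\sigma-\Phi\|_\infty\sqrt\kappa\,\big).
\]
Moreover, $\min_M\Scal\leq C\|d\sigma\|_\infty^2$. The constants $\eps_0$ and $C$ depend only on $n$.
\end{thm}

\begin{proof}
Let $\lambda$ be an eigenvalue of least absolute value, and let $T$ be as in Corollary~\ref{alltime}. By~\eqref{norm}, $\|\theta_T\|_2\leq\frac12\sqrt V$, so $\|\eta_T\|_2\geq\frac12\sqrt V$. Therefore
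\[
|\lambda|\leq\frac{\|Z_T\|_2}{\|\eta_T\|_2}\leq2\sqrt{\frac{\delta(T)}{T}}\leq4C_1\Big(\frac{\eps}{\sqrt T}+h\Big).
\]
If $\kappa=h=0$, let $T\to\infty$. Otherwise take $T=\eps_0^2/(\kappa+h^2)$, so that $\eps/\sqrt T\leq\eps\sqrt\kappa/\eps_0+h$. This proves the first claim.

The second claim is trivial unless $\min\Scal>0$. In that case we can take $\kappa=0$, and the Lichnerowicz formula gives $\min\Scal\leq4\lambda^2$.
\end{proof}

\subsection{Existence of torsion-free structures}

\begin{thm}\label{rigid}
Let $M^n$ be a compact manifold with a $\Gt$-, $\Spin(7)$- or $\SU(m)$-structure, with defining forms $\Phi$ and metric $g$. Suppose that $\Scal\geq0$, and that $\eps=\|\sigma-\Phi\|_\infty\leq\eps_0$ for some closed forms $\sigma$. Then $\eta_t$ converges smoothly to a nonzero parallel spinor as $t\to\infty$. In particular, $g$ is Ricci-flat.

In the cases of $\Gt$ and $\Spin(7)$, the metric $g$ is induced by a torsion-free structure $\Phi_\infty$ of the same type, and
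\begin{equation}\label{close}
\frac1V\int|\Phi_\infty-\Phi|^2\leq C\eps^2 .
\end{equation}
\end{thm}

\begin{proof}
By the spectral theorem, $\eta_t$ converges smoothly to the projection $\eta_\infty$ of $\eta_0$ onto $\ker D$. Since $\kappa=h=0$, Corollary~\ref{alltime} applies for every $T$, and gives
\[
\|\eta_\infty-\eta_0\|_2\leq2C_1\eps\sqrt V\leq\tfrac12\sqrt V .
\]
So $\eta_\infty\neq0$. By~\eqref{lich} it is parallel, and a metric with a nonzero parallel spinor is Ricci-flat.

In dimension $8$ the heat flow preserves chirality. So for $\Gt$ and $\Spin(7)$, the parallel unit spinor $\hat\eta=\eta_\infty/|\eta_\infty|$ takes values in $\cO$. It defines a torsion-free structure $\Phi_\infty=\Phi(\hat\eta)$ inducing $g$. Estimate~\eqref{close} follows from $|\hat\eta-\eta_0|\leq2|\eta_\infty-\eta_0|$.
\end{proof}

Finally, we restate the results for $\Gt$ in terms of metrics alone.

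\begin{corr}\label{metric}
There are universal constants $\eps_1,C>0$ with the following property. Let $\sigma$ be any $\Gt$-structure on any compact $7$-manifold, and let $g$ be a Riemannian metric with
\begin{equation}\label{bilip}
(1+\eps_1)^{-1}g_\sigma\leq g\leq(1+\eps_1)g_\sigma .
\end{equation}
\begin{enumerate}
\item[(1)] We have $\min\Scal(g)\leq C\max|d\sigma|_{g_\sigma}^2$.
\item[(2)] If $d\sigma=0$, then either $\Scal(g)$ is negative somewhere, or $\mathrm{Hol}(g)\subseteq\Gt$. If $\sigma$ is exact, then the first alternative holds.
\end{enumerate}
Consequently, a compact $7$-manifold admits a torsion-free $\Gt$-structure if and only if it admits a closed $\Gt$-structure $\sigma$ and a metric $g$ of nonnegative scalar curvature satisfying~\eqref{bilip}.
\end{corr}

\begin{proof}
Write $g=g_\sigma(A\,\cdot,A\,\cdot)$, where $A$ is positive and symmetric. The $\Gt$-structure $\varphi=\sigma(A\,\cdot,A\,\cdot,A\,\cdot)$ induces $g$. For small $\eps_1$ we have $|\varphi-\sigma|_g\leq C\eps_1\leq\eps_0$ and $|d\sigma|_g\leq2|d\sigma|_{g_\sigma}$. So Theorem~\ref{eigen} gives (1), and Theorem~\ref{rigid} gives the first statement of (2).

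If $d\sigma=0$ and $\Scal(g)\geq0$, then~\eqref{close} shows that $\|\sigma-\varphi_\infty\|_2<\|\varphi_\infty\|_2$, provided $\eps_1$ is small. Hence $\int\la\sigma,\varphi_\infty\ra>0$. Since $\varphi_\infty$ is coclosed, $\sigma$ is not exact.

For the last assertion, one direction is (2). For the other, take $\sigma$ torsion-free and $g=g_\sigma$.
\end{proof}

\begin{rmk}
Some restriction such as~\eqref{bilip} is necessary. Joyce's simply connected examples carry closed $\Gt$-structures, and by~\cite{gl} they also carry metrics of positive scalar curvature. Compactness is necessary as well. On $\mathbb R^7$, the metrics $\big(1+a(1+|x|^2)^{-5/2}\big)^{4/5}g_{\mathrm{Eucl}}$ have positive scalar curvature for $a>0$, and converge uniformly to the flat metric as $a\to0$. The inequality in Corollary~\ref{metric}(1) is sharp up to the constant, as the nearly parallel structure on the round $S^7$ shows.
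\end{rmk}

\begin{rmk}
The torsion-free structure in Theorem~\ref{rigid} is found by the linear flow of Remark~\ref{relation}, along which the spinor may pass through zeros. We have not shown that the isometric flow itself stays smooth under the same hypotheses, and we do not know whether it does.
\end{rmk}

\end{document}
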